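# Finite-size and Particle-number Effects in a Fermi Gas at Unitarity: Rigorous Bounds below Surface Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of a Fermi gas at unitarity in a periodic box $V=L^3$ without any truncation. We prove that the Bertsch parameter of $N$ particles differs from its value in the thermodynamic limit by at most $CN^{-2/3}\ln^2N$. In the presence of a pairing source $J$, the finite-size shift of the fermion gap is at most $C\ln L/(JL^2)$ in units set by the chemical potential and the source. The constants are independent of the ultraviolet cutoff, and neither superfluidity nor a spectral gap is assumed. The proof shows that a distant boundary can act only through phase fluctuations of the order parameter, and bounds these by particle-number conservation.

## I. Introduction

A two-component Fermi gas tuned to a Feshbach resonance has no intrinsic length scale [1]. Its ground-state energy is a universal multiple $\xi$, the Bertsch parameter, of that of the free gas. The most precise theoretical values of $\xi$ come from Monte-Carlo simulations of up to about a hundred particles in a periodic box [2–4]. They have to be extrapolated to the thermodynamic limit.

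Braun, Diehl and Scherer [5] studied this extrapolation with a truncated renormalization-group flow, including a pairing source $J$ [6]. They found a rapid saturation of $\xi$, with a shift $\sim N^{-2/3}$ in the mean-field approximation. They also found that the fermion gap, defined as the order parameter, is sensitive to the box size unless the box exceeds the wavelength of the pseudo Nambu-Goldstone mode. Superfluid effective field theory [7] later predicted a Casimir shift of relative order $N^{-4/3}$ at $J=0$ [8]. These results rest either on a truncation or on an assumed low-energy description.

Less is known for the microscopic theory. Goto [9] recently proved stability and the existence of the thermodynamic limit for Dirichlet boxes; the theorem states no rate. The standard way to obtain a rate is to cut the bonds across the boundary [10]. This gives a relative error of surface order, $N^{-1/3}$, with a constant that diverges as the cutoff is removed. We know of no earlier proof of a faster rate.

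In this work we double that exponent, up to logarithms, with constants independent of the cutoff. We also obtain a bound on the finite-size shift of the gap, with explicit dependence on $J$. The results are Eqs. (4)–(6) below.

We build on Lieb's spin-reflection positivity [11], on Goto's stability argument [9], and on the Lee-Yang property of the attractive Hubbard model in a pairing field, due to Rayudu, Misawa, Zhao and Takahashi [12]. Lee-Yang theorems are known to give clustering and spectral gaps at nonzero field [13, 14], but those estimates degenerate as the field vanishes. We instead combine Lee-Yang correlation inequalities with a Bogoliubov inequality of the kind used in Ref. [15]. This allows us to compare different boxes down to $J=0$.

Section II defines the model and states the results. Section III controls the order-parameter fluctuations, and Sect. IV derives the finite-size bounds. We conclude in Sect. V. Three appendices prove the auxiliary statements.

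## II. General Aspects of a Finite Volume and External Sources

We set $\hbar=2m=1$ and regularize the theory on a periodic cubic lattice of spacing $a$ and side $L$, writing $\int d^3x=a^3\sum_x$. For a real function $f$ on the sites, let
$$c_\sigma(f)=\sum_xf(x)c_{x\sigma},\qquad n_\sigma(f)=c^\dagger_\sigma(f)c_\sigma(f),\qquad b(f)=c_\downarrow(f)c_\uparrow(f).$$
For a one-body matrix $h$, let $N[h]=\sum h_{xx'}c^\dagger_{x\sigma}c_{x'\sigma}$, and let $\hat N=N[1]$. The Hamiltonian at unitarity is [16]
$$H_0=N[\varepsilon]-\frac g{a^3}\sum_xn_{x\uparrow}n_{x\downarrow},\qquad \frac1g=\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac1{2\varepsilon(k)},\tag{1}$$
where $\varepsilon(k)=4a^{-2}\sum_i\sin^2(k_ia/2)$.

Let $E_L(N)$ be the ground-state energy for $N/2$ particles of each spin, and let $n=N/L^3$. We define the Bertsch parameter by
$$E_L(N)=\tfrac35\,\xi_N\,N\,(3\pi^2n)^{2/3},\tag{2}$$
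and denote its thermodynamic limit at the same filling $na^3$ by $\xi_\infty$.

The order-parameter field is $\varphi_x=(g/a^3)c_{x\downarrow}c_{x\uparrow}$. In the grand canonical ensemble we consider
$$H=H_0-\mu\hat N-J\int d^3x\,(\varphi_x+\varphi_x^\dagger),\tag{3}$$
with ground-state energy $L^3\omega_L$. As in Ref. [5], the fermion gap is $\Delta_L=\langle\varphi_x\rangle=-\frac12\partial_J\omega_L$. Our $J$ has the dimension of a density and differs from theirs by the Yukawa coupling.

**Results.** *There are absolute positive constants $C,N_0,n_0,\eta,L_0$ with the following properties. For even $N\ge N_0$ and $na^3\le n_0$,*
$$|\xi_N-\xi_\infty|\le C\,N^{-2/3}\ln^2N.\tag{4}$$
*Let $\ell$ be any multiple of $a$ with $|\mu|\ell^2\le\eta$ and $0\le J\ell^3\le1$. For $L\ge L_0\ell$,*
$$|\omega_L-\omega_\infty|\le C\,\frac{\ln^2(L/\ell)}{\ell^3L^2},\tag{5}$$
*and, if $J>0$,*
$$|\Delta_L-\Delta_\infty|\le C\,\frac{\ln(L/\ell)}{J\ell^3L^2}.\tag{6}$$
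*The existence of the limits $\xi_\infty,\omega_\infty,\Delta_\infty$ is part of the statement.*

From now on $\ell=1$, so that $a\le1$, and $L$ is large. The letters $C,c$ denote positive absolute constants that may change from line to line.

The proof uses two auxiliary fields. Let $f_x$ be the normalized indicator function of the unit cube with corner $x$, and set
$$b_x=b(f_x),\qquad \nu_x=n_\uparrow(f_x)+n_\downarrow(f_x),\qquad P=\int d^3x\,|f_x\rangle\langle f_x|.$$
We enlarge Eq. (3) to
$$H[J,s,v]=H_0-\mu\hat N+\int d^3x\left[v_x\nu_x-J_x(\varphi_x+\varphi_x^\dagger)-s_x(b_x+b_x^\dagger)\right],\tag{7}$$
with position-dependent $J_x,s_x,v_x\in[0,2]$. Thus $s$ is a smeared pairing source and $v$ is a potential acting on long wavelengths. We denote the ground-state energy by $E$ and the ground state by $\Psi$. If some source is nonzero, $\Psi$ is unique and real, and $\langle0|\Psi\rangle>0$ (App. A).

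We label both kinds of source by a single index $\alpha$. The pair operator $\Phi_\alpha$ is $\varphi_x$ or $b_x$, its source $j_\alpha$ is $J_x$ or $s_x$, and $\int_\alpha$ runs over both kinds and all positions. We write $M_\alpha=\langle\Phi_\alpha+\Phi_\alpha^\dagger\rangle\ge0$.

The potential $v=1$ empties the box. Indeed, App. A shows that for $|\mu|\le\eta$
$$H_{\rm ins}\equiv H[0,0,1]\ge\eta K,\qquad K=\hat N+N[\varepsilon^{1/4}]+\int d^3x\,\varphi_x^\dagger\varphi_x .\tag{8}$$
We call this system the insulator. The operators $\nu_x$ and $b_x$ are bounded, and $J(\varphi+\varphi^\dagger)\le\frac\eta2\varphi^\dagger\varphi+2J^2/\eta$. Every Hamiltonian (7) therefore obeys $H\ge\frac\eta2K-CL^3$. Since the vacuum has zero energy,
$$-CL^3\le E\le0,\qquad\langle K\rangle\le CL^3,\qquad\int_\alpha M_\alpha\le CL^3.\tag{9}$$
By the variational principle, changing the sources by at most $\delta$ changes $E$ by at most $C\delta L^3$.

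## III. The Role of Order-Parameter Fluctuations in a Finite Volume

Let $R$ be the inverse of $H-E$ on the complement of $\Psi$. The phase fluctuations are described by $A_\alpha=\Phi_\alpha^\dagger-\Phi_\alpha$ and by the transverse susceptibility
$$\chi_{\alpha\beta}=2\langle A_\alpha\Psi|R|A_\beta\Psi\rangle .$$
We need three properties of $\chi$.

**Phase fluctuations dominate other responses.** For real normalized $f$ and real $r,t$, we call
$$X=r^2\,b^\dagger(f)-rt\,[n_\uparrow(f)+n_\downarrow(f)-1]-t^2\,b(f)\tag{10}$$
an admissible bilinear. Appendix B shows that any two of them satisfy
$$\langle Xe^{-\tau(H-E)}X'\rangle\le\langle X\rangle\langle X'\rangle\qquad(\tau\ge0).$$
Integration over $\tau$ gives $\langle XRX'\rangle\le0$.

Let $\lambda_\alpha$ be the source $j_\alpha$ or, if $\Phi_\alpha=b_x$, alternatively the potential $v_x$. Up to a sign and a constant, it couples to $U_\alpha=\Phi_\alpha+\Phi^\dagger_\alpha$ or to $U_\alpha=\nu_x-1$. In either case both $A_\alpha+U_\alpha$ and $A_\alpha-U_\alpha$ are admissible. Adding the inequalities for the sign pairs $(+,\pm)$ and $(-,\mp)$ gives
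$$\langle A_\alpha RA_\beta\rangle\pm\langle U_\alpha RU_\beta\rangle\le0.$$
Since $A_\alpha$ is anti-Hermitian, the first term equals $-\chi_{\alpha\beta}/2$. Second-order perturbation theory then yields
$$\left|\frac{\delta^2E}{\delta\lambda_\alpha\,\delta\lambda_\beta}\right|\le\chi_{\alpha\beta}.\tag{11}$$
In particular, $\chi_{\alpha\beta}\ge0$.

**Ward identity.** We have $(H-E)\hat N\Psi=2\int_\beta j_\beta A_\beta\Psi$ and $A_\alpha\Psi\perp\Psi$. Therefore
$$\int_\beta\chi_{\alpha\beta}\,j_\beta=\langle A_\alpha\Psi|\hat N\Psi\rangle=\tfrac12\langle[\hat N,A_\alpha]\rangle=M_\alpha.\tag{12}$$

**Bogoliubov inequality.** Let $\theta$ be a real function on the torus with Lipschitz constant $\|\nabla\theta\|$, and let $\theta_\alpha$ be its value at the position of $\alpha$. Replace $\Phi^\dagger_\alpha$ by $e^{2it\theta_\alpha}\Phi^\dagger_\alpha$ in the source terms, and $\Phi_\alpha$ by the adjoint. To second order in $t$ the ground-state energy changes by
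$$2t^2\!\int_\alpha j_\alpha M_\alpha\theta_\alpha^2-2t^2\!\int_{\alpha,\beta}j_\alpha j_\beta\chi_{\alpha\beta}\theta_\alpha\theta_\beta=t^2\!\int_{\alpha,\beta}j_\alpha j_\beta\chi_{\alpha\beta}(\theta_\alpha-\theta_\beta)^2,$$
where we used Eq. (12).

We compare this with the trial state $e^{itN[\theta]}\Psi$, which is exact at $t=0$. The interaction and the local source are invariant under the combined transformation. The hopping terms cost at most $Ct^2\|\nabla\theta\|^2\langle\hat N\rangle$ at second order. In $b_x$ and $\nu_x$, the function $f_x$ is multiplied by $e^{-it(\theta-\theta(x))}$, where $|\theta-\theta(x)|\le C\|\nabla\theta\|$ on the cube. These terms cost at most $Ct^2\|\nabla\theta\|^2L^3$. With Eq. (9) we find
$$\int_{\alpha,\beta}j_\alpha j_\beta\chi_{\alpha\beta}(\theta_\alpha-\theta_\beta)^2\le C\|\nabla\theta\|^2L^3.$$

Now define the core $\mathcal C=\{|x|_\infty\le L/10\}$ and the island $\mathcal I=\{|x|_\infty\le L/5\}$. Choose $\theta=1$ on $\mathcal C$ and $\theta=0$ outside $\mathcal I$, with $\|\nabla\theta\|\le C/L$. Because $\chi$ is nonnegative,
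$$\int_{\alpha\in\mathcal C}\int_{\beta\notin\mathcal I}j_\alpha j_\beta\,\chi_{\alpha\beta}\le CL.\tag{13}$$
This holds for every Hamiltonian (7) on any torus with side between $L$ and $2L$. Its right-hand side is of order $L$, whereas a surface term would be of order $L^2$. This is the origin of our rate.

## IV. Analysis of Finite-Size and Particle-Number Effects

### A. Comparison of two boxes

Consider uniform parameters $J,s,v\in[0,1]$ on two tori with sides $L$ and $L'\in[L,2L]$. Let $\lambda$ be one of the three parameters. Set $j=J$ if $\lambda=J$ and $j=s$ otherwise, and assume $j>0$. We claim that
$$|\partial_\lambda\omega_L-\partial_\lambda\omega_{L'}|\le\frac{C\ln L}{jL^2}.\tag{14}$$

On each torus, raise $\lambda$ by $\delta=j/L^2$ in the core only. Let $Q$ be the resulting change of $E$ divided by $\delta$. By Eqs. (9), (11) and (12), the second derivative of $E$ in this direction is at most $CL^3/j$ in magnitude. Translation invariance at $\delta=0$ then gives
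$$Q=|\mathcal C|\,\partial_\lambda\omega+O(L).\tag{15}$$

We now turn the exterior of the island into the insulator, changing the parameters only outside $\mathcal I$:

1. If $s<L^{-5}$, raise it to $L^{-5}$.
2. Raise $s$ to $1$, then raise $v$ to $1$, then lower $s$ to $L^{-5}$. If $J>L^{-5}$, lower it to $L^{-5}$.
3. Set $s=J=0$.

Steps 1 and 3 change each energy by at most $CL^{-2}$, and hence $Q$ by at most $C/j$.

In step 2 we use $\ln s$, $v$ and $\ln J$ as the successive deformation parameters. Note that $s=1$ outside $\mathcal I$ while $v$ is varied. By Eqs. (11) and (13), $Q$ changes at a rate of at most $CL/j$. The total parameter range is at most $1+15\ln L$, so $Q$ changes by at most $CL\ln L/j$.

After these steps both tori carry the same island, surrounded by the insulator. Appendix C shows that their ground-state energies then satisfy
$$|E^{(L)}-E^{(L')}|\le CL^{-2}.\tag{16}$$
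The final values of $Q$ therefore differ by at most $C/j$. Inserting these estimates in Eq. (15) and dividing by $|\mathcal C|\ge cL^3$ proves Eq. (14).

### B. Energy density and fermion gap

We connect the physical system to the insulator along the path
$$(J,s,v):\quad(J,0,0)\to(J,1,0)\to(0,1,0)\to(0,1,1)\to(0,0,1).$$
At the end point $\omega_L=\omega_{L'}=0$ by Eq. (8). Along the path we use Eq. (14), together with $|\partial_\lambda\omega|\le C$ from Eq. (9). This gives
$$|\omega_L-\omega_{L'}|\le C\int_0^1dj\,\min\Big\{1,\frac{\ln L}{jL^2}\Big\}+\frac{C\ln L}{L^2}\le\frac{C\ln^2L}{L^2}.$$
Any larger side can be reached by repeated doubling and one final step. The errors form a convergent series, so $\omega_\infty$ exists and Eq. (5) holds. The same summation applied to Eq. (14), with $\lambda=J$ and $s=v=0$, proves Eq. (6).

Let us interpret Eq. (6). In a superfluid the pseudo Nambu-Goldstone mass obeys $m_{\rm G}^2\propto J$, so the right-hand side is of order $\ln L/(m_{\rm G}L)^2$. Up to a logarithm, this is the criterion $m_{\rm G}L\gg1$ proposed in Ref. [5]. The bound itself does not require superfluidity. In particular, $\Delta_L-\Delta_\infty\to0$ along any joint limit $J\to0$, $L\to\infty$ with $JL^2/\ln L\to\infty$.

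### C. Bertsch parameter

We now set $J=0$ and fix the particle number. The energy $E_L(N)$ is convex on the even integers (App. B), and the grand canonical minimum is attained at $N_\uparrow=N_\downarrow$ (App. A).

To locate the chemical potential, apply Eq. (8) with cubes of a larger side $\ell'$. Since $P\le1$, this gives $H_0\ge-\hat N/\ell'^2$ for $L\ge L_0\ell'$. We fix an integer $\ell'$ with $\ell'^{-2}\le\eta/4$. A Slater determinant gives $E_L(2N)\le Cn^{2/3}N$. By convexity, the slopes of $E_L$ at $N$ lie between
$$\frac{E_L(N)}N\ge-\frac\eta4\qquad\text{and}\qquad\frac{E_L(2N)-E_L(N)}N\le Cn^{2/3}+\frac\eta4 .$$
For $n\le n_0$ with $n_0$ small, they lie in $[-\eta,\eta]$. Consequently
$$\frac{E_L(N)}{L^3}=\max_{|\mu|\le\eta}\,[\mu n+\omega_L(\mu)].$$
By Eq. (5), this differs from $e(n)=\max_{|\mu|\le\eta}[\mu n+\omega_\infty(\mu)]$ by at most $C\ln^2L/L^2$. Hence $e(n)$ is the energy density in the thermodynamic limit.

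Restoring units, we choose $\ell$ as the largest multiple of $a$ with $n\ell^3\le n_0$. Then $n\ell^3\ge n_0/8$, and $L/\ell$ is comparable to $N^{1/3}$. This proves Eq. (4).

The bound survives the removal of the cutoff. The function $e$ is convex, and $0\le e(n)\le Cn^{5/3}$, the lower bound following because $\ell'$ is arbitrary. Thus $\xi_\infty$ is Lipschitz in the logarithm of the filling. As $a\to0$ at fixed $N$ and $L$, the ratios of successive fillings tend to one. It follows that Eq. (4) also holds between the upper limits of $\xi_N$ and $\xi_\infty$ as $a\to0$, and between their lower limits.

In particular, suppose that each $\xi_N$ has a continuum limit, as lattice simulations assume. Then $\xi_\infty$ has one as well, and Eq. (4) holds for the zero-range gas itself.

Reference [5] defines the finite-volume Bertsch parameter through the chemical potential. The two definitions agree for the zero-range gas in the thermodynamic limit. Convexity confines the chemical potential between the difference quotients of $E_L$ over steps $\pm N^{2/3}\ln N$. In the continuum, that version therefore converges at least as fast as $N^{-1/3}\ln N$.

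## V. Conclusions and Outlook

We have proved that the Bertsch parameter of a periodic box approaches its thermodynamic limit at least as fast as $N^{-2/3}\ln^2N$, uniformly in the cutoff. A correction of surface order $N^{-1/3}$, or of any order $N^{-p}$ with $p<2/3$, is thereby excluded. We have also bounded the finite-size shift of the fermion gap by $C\ln L/(JL^2)$. Finally, Eq. (11) makes precise the observation of Ref. [5] that phase fluctuations govern finite-size effects.

These are upper bounds, and we do not expect the exponent to be optimal in three dimensions. The Casimir term $N^{-4/3}$ predicted in Ref. [8] is compatible with Eq. (4) but remains unproved. We have not evaluated the constants, so the bounds do not yet give numerical error bars. We also leave open the existence of the continuum limit at fixed $N$ on the torus, and the finite-size shift of the quasiparticle gap as distinct from the order parameter.

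## Appendix A: Positivity and Stability

**Positivity.** Following Lieb [11], we write a state as
$$\sum_{\mathsf x,\mathsf y}W_{\mathsf{xy}}\,(-1)^{|\mathsf x|(|\mathsf x|-1)/2}\prod_{x\in\mathsf x}c^\dagger_{x\uparrow}\prod_{y\in\mathsf y}c^\dagger_{y\downarrow}|0\rangle,$$
with ordered sets of sites $\mathsf x,\mathsf y$. We regard $W$ as a matrix on the Fock space of spinless fermions. For real symmetric $h$, with spinless second quantization $\hat h$, the operators act as
$$N[h]:\ \hat hW+W\hat h,\qquad n_{x\uparrow}n_{x\downarrow}:\ n_xWn_x,\qquad b^\dagger(f):\ c^\dagger(f)Wc(f).$$
The Trotter formula shows that $e^{-\tau H}$ preserves the cone $W\ge0$, and so does the projector on the ground space. Since the cone spans all matrices, a ground state $W\ge0$ exists.

Without sources, the same holds in each sector $N_\uparrow=N_\downarrow$. Moreover, a positive ground state has a nonzero diagonal block, so the grand canonical minimum is attained in such a sector.

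Suppose now that the source of some function $f$ is nonzero, and let $Wu=0$. The equation $\langle u|HW|u\rangle=0$ forces $n_xu$, $c(f)u$ and $c^\dagger(f)u$ into the kernel of $W$. The equation $(HW)u=0$ then forces $\hat hu$ into it. The nearest-neighbor elements of $h$ are nonzero, so these operators generate all $c_x$ and $c_x^\dagger$. Hence $W>0$, and in particular $\langle0|\Psi\rangle>0$. A second Hermitian ground state could be combined with $W$ into a singular positive one, so the ground state is unique.

**Stability.** We first use the argument of Goto (Ref. [9], Proposition 2.1). Let $h(k)>0$ be even, and let $g'>0$ satisfy $g'L^{-3}\sum_k1/2h(k)\le1$. We claim that
$$H'=N[h]-\frac{g'}{a^3}\sum_xn_{x\uparrow}n_{x\downarrow}\ge0.\tag{A1}$$
Set $B=(2h)^{-1}$ and $\Gamma=\bigoplus_k\wedge^kB>0$. The relation $c_x\Gamma=\Gamma c(B\delta_x)$ gives
$$\hat h\Gamma+\Gamma\hat h=\sum_xc_x^\dagger\Gamma c_x,\qquad c_x\Gamma c_x^\dagger\le B_{xx}\Gamma .$$
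Therefore $H'\Gamma\ge\sum_x(1-g'a^{-3}B_{xx})\,c_x^\dagger\Gamma c_x\ge0$. Taking the scalar product with a ground state $W\ge0$ proves Eq. (A1).

The matrix $P$ is a convolution with a symmetric probability distribution of range one. Its variance is at most $1/6$ per direction. Its symbol $p(k)\in[0,1]$ thus has bounded derivatives, and
$$1-p\le k^2/12\le\varepsilon/4.\tag{A2}$$
It follows that $\varepsilon+p\ge c(1+k^2)$ in the Brillouin zone. The fourth derivatives of $1/(\varepsilon+p)$ are then bounded by $C(1+|k|)^{-4}$, uniformly in $a$. Poisson summation with four integrations by parts gives
$$\frac1{L^3}\sum_k\frac1{2(\varepsilon+p)}=\frac1g-\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac p{2\varepsilon(\varepsilon+p)}+O(L^{-4})\le\frac1g-c$$
for $L\ge L_0$.

Now take $h=\varepsilon+p-2\eta-\eta\varepsilon^{1/4}$. For small $\eta$, replacing $\varepsilon+p$ by $h$ raises the left-hand side by at most $C\eta L^{-3}\sum_k(1+\varepsilon)^{-7/4}\le C\eta$. We may therefore fix $\eta$ such that Eq. (A1) applies with $1/g'=1/g-\eta$. Since $g'-g\ge\eta g^2$, this proves Eq. (8).

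## Appendix B: Lee-Yang Property

We give a direct proof of the multivariate form of the Lee-Yang property that we need; compare Ref. [12]. A polynomial is called stable if it has no zero with all variables in the open upper half-plane.

Consider the trace of a product of factors $e^{-\tau H'}$, $e^{\lambda b(f)}$, $e^{\lambda b^\dagger(f)}$ with real $\lambda$, and $|0\rangle\langle0|$. Each $H'$ is of the form (7), except that $\Phi$ and $\Phi^\dagger$ may have different real coefficients. Insert factors $1+z_iX_i$, with admissible $X_i$, at arbitrary positions. *The resulting polynomial in the $z_i$ is stable or identically zero.*

We first omit the interaction. With $\psi=(c_\uparrow,c_\downarrow^\dagger)^T$,
$${\rm Tr}\prod_ie^{\psi^\dagger m_i\psi}=\det(1+T),\qquad T=\prod_ie^{m_i}.$$
Up to constants, the quadratic factors have
$$m=\begin{pmatrix}-h&S_+\\S_-&h\end{pmatrix}$$
with real symmetric blocks. Their action on $u=(u_1,u_2)$ conserves $q(u)={\rm Im}\,u_1^\dagger u_2$.

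The bilinear (10) factorizes as $X=(rc_\uparrow^\dagger(f)+tc_\downarrow(f))(rc^\dagger_\downarrow(f)-tc_\uparrow(f))$ and satisfies $X^2=0$. The factor $1+zX=e^{zX}$ acts as
$$u\mapsto u+z\zeta\,(rf,tf),\qquad\zeta=r\,f\!\cdot\!u_2-t\,f\!\cdot\!u_1 .$$
It lowers $q$ by $|\zeta|^2\,{\rm Im}\,z$. Suppose that $Tu=-u$ with $u\neq0$ and all ${\rm Im}\,z_i>0$. Then $q$ returns to its initial value, so every $\zeta$ vanishes. The same $u$ then solves $Tu=-u$ for all $z_i$, and the determinant is identically zero.

To include the interaction we use the Trotter formula. With $b=b(\delta_x)$ and some $\gamma>0$, each interaction factor is
$$1+\gamma b^\dagger b=(1-\gamma\partial_z\partial_{z'})\,(1+zb^\dagger)(1-z'b)\big|_{z=z'=0}.$$
Both $b^\dagger$ and $-b$ are admissible. The Lieb-Sokal lemma [17, 18] states that if $F+wG$ is stable and of degree at most one in $z$, where $F$ and $G$ do not depend on $w$, then $F-\partial_zG$ is stable or zero. For a stable multi-affine $F$, we take $G=\gamma\partial_{z'}F$, so that $F+wG=F|_{z'\to z'+\gamma w}$. This shows that $1-\gamma\partial_z\partial_{z'}$ preserves the property.

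By Hurwitz's theorem, the property also survives setting variables to zero and taking limits. This covers the Trotter limit, the projector $|0\rangle\langle0|=\lim e^{-\tau\hat N}$, and the projector $|\Psi\rangle\langle\Psi|=\lim e^{-\tau(H-E)}$. The statement follows.

**Two insertions.** The polynomial is $Z+Z_Xz+Z_{X'}z'+Z_{XX'}zz'$, with real coefficients. Its zero in $z'$ must have ${\rm Im}\,z'\le0$ whenever ${\rm Im}\,z>0$. This gives the Rayleigh inequality [19]
$$Z\,Z_{XX'}\le Z_X\,Z_{X'},\tag{B1}$$
which contains the inequality used in Sect. III.

**Convexity.** Write $\prod_x(1+zb^\dagger(\delta_x))|0\rangle=\sum_kz^k|1_k\rangle$, where $1_k$ is the identity matrix on the $k$-particle spinless states. By the statement above, $\sum_kc_kz^k$ with $c_k=\langle1_k|e^{-\tau H_0}|1_k\rangle>0$ has only real zeros. Newton's inequalities give $c_k^2\ge c_{k-1}c_{k+1}$. A ground state $W\ge0$ in sector $k$ has overlap ${\rm Tr}\,W>0$ with $1_k$. Hence $-\tau^{-1}\ln c_k\to E_L(2k)$ as $\tau\to\infty$, and $E_L$ is convex.

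## Appendix C: An Island Surrounded by the Insulator

Here we prove Eq. (16). Outside $\mathcal I$ we have $J=s=0$ and $v=1$. At a cost $CL^{-2}$ in energy, we may assume $s\ge L^{-5}$ on $\mathcal I$. We work on either torus and first show that the region $\mathcal F=\{|x|_\infty\ge L/4\}$ is almost empty.

**Pair wave function.** Define the matrix $Y\ge0$ by
$$f^TYf=\langle0|b(f)|\Psi\rangle/\langle0|\Psi\rangle.$$
Write the source terms as $-\sum S_{xx'}(c^\dagger_{x\uparrow}c^\dagger_{x'\downarrow}+{\rm h.c.})$, where $S=S_J+S_s\ge0$. Let $\mathcal L$ be $H_{\rm ins}$ in the one-pair sector, acting on matrices, and let $D=\int_{\mathcal I}d^3x\,(1-v_x)|f_x\rangle\langle f_x|$.

The vacuum and one-pair components of $H\Psi=E\Psi$ read
$${\rm Tr}\,SY=-E,\qquad\mathcal LY-DY-YD=S+EY+S_2,$$
where $f^TS_2f=\int_\alpha j_\alpha\langle0|b(f)\Phi_\alpha|\Psi\rangle/\langle0|\Psi\rangle$. Equation (B1) gives $S_2\le({\rm Tr}\,SY)\,Y=-EY$. Using also $DY+YD\le\eta Y+DYD/\eta$, we obtain
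$$(\mathcal L-\eta)Y\le S_J+S',\qquad S'=S_s+DYD/\eta\ge0.\tag{C1}$$
The matrix $S'$ is supported within distance one of $\mathcal I$. Since $|1-v|\le1$, we have $D^2\le\int_{\mathcal I}d^3x\,|f_x\rangle\langle f_x|\le L^5S_s$. Equation (9) then gives ${\rm Tr}\,S'\le CL^8$.

Let $f$ be normalized and supported within distance one of $\mathcal F$. Set $G=(\mathcal L-\eta)^{-1}|f\rangle\langle f|$. This is a positive matrix, because $e^{-\tau\mathcal L}$ preserves positivity and, by Eq. (8),
$$\mathcal L-\eta\ge\eta+\eta\int d^3x\,\varphi^\dagger_x\varphi_x .$$

We estimate $G$ by the Combes-Thomas method [20]. Let $w=e^{\kappa d}$ act on the spin-up coordinate, where $d$ is the distance from the support of $f$. The Hermitian part of $w\mathcal Lw^{-1}$ differs from $\mathcal L$ by the one-body matrix $(\varepsilon+P)_{xx'}[\cosh\kappa(d_x-d_{x'})-1]$. Its norm is at most $C\kappa^2$, which is below $\eta/2$ for a small absolute $\kappa$. In the Hilbert-Schmidt norm we find
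$$\frac\eta2\|wG\|^2+\eta\int d^3x\,w_x^2\,|\langle0|\varphi_x|G\rangle|^2\le\|wG\|.$$
Both terms on the left are thus bounded by a constant. Near the island, $w\ge e^{cL}$. Testing Eq. (C1) against $G$ and using the Cauchy-Schwarz inequality gives
$$f^TYf\le\int_{\mathcal I}d^3x\,J_x\langle0|\varphi_x|G\rangle+{\rm Tr}\,GS'\le CL^8e^{-cL}.\tag{C2}$$

**Density.** Let $H_t$ be $H$ with all pair-annihilation source terms multiplied by $t\in[0,1]$. With $b=b(f)$, define
$$\rho(t)=\frac{\langle0|e^{-\tau H_t}(1+b^\dagger)\,b|\Psi\rangle}{\langle0|e^{-\tau H_t}(1+b^\dagger)|\Psi\rangle}.$$
The denominator is positive by App. A. Differentiation in $t$ inserts pair annihilation operators, so Eq. (B1) gives $\rho'\le0$. Since $\langle0|H_t=0$ at $t=0$, we have $\rho(0)=f^TYf$. As $\tau\to\infty$,
$$\rho(1)\to\frac{\langle b\rangle+\langle b^\dagger b\rangle}{1+\langle b^\dagger\rangle}\ge\tfrac12\langle b^\dagger b\rangle.$$
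Moreover, ${\rm Tr}\,W(n(f)-\lambda)W(n(f)-\lambda)\ge0$ for all real $\lambda$. It follows that
$$\langle n_\sigma(f)\rangle^2\le\langle b^\dagger b\rangle\le2f^TYf.\tag{C3}$$

We must sum over sites without producing a power of $1/a$. Let $P_1$ be the analogue of $P$ for cubes of side $\ell_1=a\lceil L^{-10}/a\rceil$. Splitting $\delta_x=P_1\delta_x+(1-P_1)\delta_x$, we bound the mean particle number in $\mathcal F$ by
$$N_{\mathcal F}\le2\sum_{x\in\mathcal F,\sigma}\langle n_\sigma(P_1\delta_x)\rangle+2\langle N[(1-P_1)^2]\rangle.$$
The first term is exponentially small, by Eqs. (C2) and (C3) and ${\rm Tr}\,P_1^2\le CL^{33}$. The second vanishes if $\ell_1=a$. Otherwise $\ell_1\le2L^{-10}$, and Eq. (A2) gives
$$(1-P_1)^2\le\min(1,\ell_1^2\varepsilon)\le CL^{-5}\varepsilon^{1/4}.$$
With Eq. (9) we conclude that $N_{\mathcal F}\le CL^{-2}$.

**Changing the box.** Choose $0\le\vartheta\le1$ with $\vartheta=1$ for $|x|_\infty\le0.3L$, $\vartheta=0$ for $|x|_\infty\ge0.4L$, and $\|\nabla\vartheta\|\le C/L$. Let $\Theta$ multiply each particle configuration by $\prod_i\vartheta(x_i)$. It commutes with the interaction and with the sources, and $\|\Theta\Psi\|^2\ge1-N_{\mathcal F}$.

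Moving one particle from $x'$ to $x$ changes $\Theta$ by at most $|\vartheta_x-\vartheta_{x'}|$. With $h$ the one-body matrix of $H$, we obtain
$$\langle\Theta\Psi|H-E|\Theta\Psi\rangle=\tfrac12\langle[\Theta,[H,\Theta]]\rangle\le\tfrac12\sum_{x,x',\sigma}|h_{xx'}|(\vartheta_x-\vartheta_{x'})^2\|c_{x\sigma}\Psi\|\,\|c_{x'\sigma}\Psi\|\le\frac{CN_{\mathcal F}}{L^2}.$$
The state $\Theta\Psi$ lives in a cube on which the two Hamiltonians agree, so it is a trial state for the other torus. Exchanging the roles of the two tori proves Eq. (16).

## References

[1] I. Bloch, J. Dalibard and W. Zwerger, Rev. Mod. Phys. **80**, 885 (2008).

[2] M. M. Forbes, S. Gandolfi and A. Gezerlis, Phys. Rev. Lett. **106**, 235303 (2011).

[3] J. Carlson, S. Gandolfi, K. E. Schmidt and S. Zhang, Phys. Rev. A **84**, 061602(R) (2011).

[4] M. G. Endres, D. B. Kaplan, J.-W. Lee and A. N. Nicholson, Phys. Rev. A **87**, 023615 (2013).

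[5] J. Braun, S. Diehl and M. M. Scherer, *Finite-size and Particle-number Effects in an Ultracold Fermi Gas at Unitarity*, arXiv:1109.1946.

[6] J.-W. Chen and D. B. Kaplan, Phys. Rev. Lett. **92**, 257002 (2004).

[7] D. T. Son and M. Wingate, Ann. Phys. **321**, 197 (2006).

[8] S. Favrod, D. Orlando and S. Reffert, JHEP **12** (2018) 052.

[9] Y. Goto, *Stability and Thermodynamic Limit of $N+M$ Fermion Systems with Point Interactions*, arXiv:2612.22150.

[10] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969).

[11] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[12] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, *Lee-Yang theorem for fermions*, arXiv:2609.23942.

[13] O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974).

[14] C. Rayudu and J. Takahashi, *Spectral gap of Lee-Yang Hamiltonians*, arXiv:2607.10765.

[15] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).

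[16] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[17] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[18] D. G. Wagner, Bull. Amer. Math. Soc. **48**, 53 (2011).

[19] P. Brändén, Adv. Math. **216**, 302 (2007).

[20] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
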